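# Multiplicity-bounding words without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a word $w\in F(x_1,\dots,x_d)$ and a finite group $G$, let $P_w(G)$ be the size of the largest fiber of the word map $G^d\to G$, divided by $|G|^d$. Following Bors [1], call $w$ **multiplicity-bounding** if, for every nonabelian finite simple group $S$, the condition $P_w(G)\ge\rho>0$ bounds the multiplicity of $S$ as a composition factor of $G$ in terms of $w$, $\rho$ and $S$.

Call a positive integer **bad** if it equals $4n$ or $6n$ for some integer $n\ge2$. Positive multiples of bad integers are bad.

**Theorem.**

1. *For $e\ne0$, the word $x^e$ is multiplicity-bounding if and only if $|e|$ is not bad.*
2. *The words $\gamma_1=x_1$, $\gamma_{n+1}=[x_{n+1},\gamma_n]$ are multiplicity-bounding.*
3. *Every nonempty reduced word of length at most $8$, other than $x^{\pm8}$, is multiplicity-bounding.*

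### Previous results

Bors [1, Theorem 1.1.2] proved (2) and (3), and treated (1) for odd $e$, for $|e|\le24$ and for $|e|=30$. The bad integers up to $30$ are
$$8,\ 12,\ 16,\ 18,\ 20,\ 24,\ 28,\ 30.$$
The original statement needs two corrections. It must exclude $e=0$, and its assertion that $x^{\pm20}$ is multiplicity-bounding is false, as Bors and Shalev [2] pointed out. The theorem above contains the whole corrected statement.

Bors and Shalev also proved that $x^{4n}$ is not multiplicity-bounding for $n\ge2$, and that $x^{2m}$ is multiplicity-bounding if every prime divisor of $m$ is $1$ modulo $225$. The odd case is related to Ersoy's theorem [5] that a finite group with a splitting automorphism of odd order is solvable.

The only earlier proof of Bors's theorem that I know is the one in [1], on which [2] and [4] rely. It adapts Nikolov's work on coset identities [8] to obtain a finite problem, and finishes by computer. The even powers require matrix calculations over fields such as $\mathbb F_{19^{256}}$, and part (3) requires testing $836$ words.

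### What is new

The proof below uses no computer calculation and no result of [1], [2] or [8].

* The $836$ tests are replaced by an elementary lemma on four automorphisms, which reduces part (3) to powers (Section 4).
* All powers are handled by one statement: every coset of $S$ in $\operatorname{Aut}(S)$ has bad exponent (Section 3). This gives the complete classification in (1), which I have not found in the literature.

The counting argument in Section 2, and the diagonal construction and commutator induction in Section 5, are shortened forms of arguments in [1]. Passing to invariant subgroups of small rank is an idea also used in [1] and [8].

The external inputs are standard and are confined to Section 3. They are the classification of finite simple groups, the basic structure and automorphisms of these groups [3, 6], Lang's theorem [7] for $\mathrm{GL}_2$, and Burnside's $p^aq^b$ theorem.

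### Conventions

Throughout, $S$ is a nonabelian finite simple group, identified with its inner automorphism group. Thus $\alpha s\alpha^{-1}=\alpha(s)$, and $S$ has trivial centralizer in $\operatorname{Aut}(S)$. A *coset of $S$* is always taken in $\operatorname{Aut}(S)$. The exponent $\exp X$ of a coset $X$ is the least common multiple of the orders of its elements.

A word is a **coset law** of $S$ if it is constant on some product $X_1\times\dots\times X_d$ of cosets of $S$. Such a product is invariant under conjugation by $S$, so the constant value must be $1$. In particular, $x^e$ is constant on $X$ if and only if $\exp X$ divides $e$.

Conjugation and the substitutions $x\mapsto x^{-1}$ and $x\mapsto xy^{-1}$ take coset laws to coset laws. For example, if $w(x,y)=1$ on $X\times Y$, then $w(xy^{-1},y)=1$ on $XY\times Y$.

## 2. Reduction to coset laws

Let $w=y_l\cdots y_1$ be a reduced word of length $l\geq1$, with $y_t\in\{x_1^{\pm1},\dots,x_d^{\pm1}\}$. A **variation** of $w$ is obtained by giving each letter a second subscript. It is again reduced of length $l$.

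Suppose that $x_1,\dots,x_d$ act as permutations of $\{1,\dots,n\}$. Given a point $k$, put $k_0=k$ and $k_t=y_tk_{t-1}$. Replace each letter $y_t=x_i$ by $x_{i,k_{t-1}}$, and each letter $y_t=x_i^{-1}$ by $x_{i,k_t}^{-1}$. Call the resulting variation $w_k$ a **lift** of $w$.

**Lemma 1.** *Suppose that no lift of $w$ is a coset law of $S$. If $S$ has multiplicity $m$ as a composition factor of $G$, then*
$$P_w(G)\le\delta^{m/l^2},\qquad\text{where }\delta=1-|S|^{-l}.$$
*In particular, $P_w(G)\ge\rho$ implies $m\le l^2|S|^l\log(1/\rho)$.*

*Proof.* We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be a minimal normal subgroup, and let $n$ be the multiplicity of $S$ in $N$. Fix $g,g_1,\dots,g_d\in G$, and choose $h_i\in g_iN$ independently and uniformly. It suffices to prove
$$\Pr\big(w(h_1,\dots,h_d)=g\big)\le\delta^{n/l^2},$$
since this gives $P_w(G)\le\delta^{n/l^2}P_w(G/N)$. We may assume $n>0$. Then $N=S_1\times\dots\times S_n$, and we identify each $S_k$ with $S$.

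Conjugation by $h\in G$ permutes the factors and induces isomorphisms $S_k\to S_{hk}$, which we regard as elements $h[k]\in\operatorname{Aut}(S)$. They satisfy $(hh')[k]=h[h'k]\,h'[k]$. The permutation induced by $h_i$ is that of $g_i$, and the $dn$ elements $h_i[j]$ are independent, each uniform on a coset of $S$. The equation $w(h_1,\dots,h_d)=g$ implies
$$w_k\big((h_i[j])_{i,j}\big)=g[k]\qquad(k=1,\dots,n).$$
Each of these equations holds with probability at most $\delta$, because $w_k$ has at most $l$ variables and is not a coset law.

At a fixed position in the word, the second subscript in $w_k$ is a bijective function of $k$. Hence each $w_k$ shares a variable with at most $l^2$ of $w_1,\dots,w_n$, itself included. We can therefore greedily select at least $n/l^2$ equations with pairwise disjoint sets of variables. These equations are independent events, which proves the bound. ∎

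## 3. Exponents of cosets

**Proposition 2.** *The exponents of cosets of nonabelian finite simple groups are exactly the bad integers.*

We begin with $\mathrm{PSL}_2(q)$, using the simplest case of Shintani descent [9].

**Lemma 3.** *For $q\ge4$, every coset of $\mathrm{PSL}_2(q)$ has bad exponent. Every bad integer occurs in this way.*

*Proof.* Write the coset as $X=Y\sigma$, where $Y$ is a coset of $\mathrm{PSL}_2(q)$ in $\mathrm{PGL}_2(q)$ and $\sigma$ is a field automorphism. Let $\sigma$ have order $n$, and write $q=r^n$. Raising to a power coprime to $|\operatorname{Aut}(S)|$ permutes the cosets and preserves element orders. We may thus assume that $\sigma$ raises matrix entries to the $r$-th power.

For $g\in\mathrm{GL}_2(q)$, put
$$\mathcal N(g)=g\,\sigma(g)\cdots\sigma^{n-1}(g).$$
The automorphism $g\sigma$ has order $n$ times the projective order of $\mathcal N(g)$.

*Up to conjugacy in $\mathrm{GL}_2(\overline{\mathbb F}_q)$, the matrices $\mathcal N(g)$ are exactly the elements of $\mathrm{GL}_2(r)$.* Indeed, $\sigma(\mathcal N(g))=g^{-1}\mathcal N(g)g$. So $\mathcal N(g)$ is either a scalar over $\mathbb F_r$ or conjugate to a companion matrix over $\mathbb F_r$. Conversely, let $h\in\mathrm{GL}_2(r)$. Lang's theorem says that $a\mapsto a^{-1}\sigma^n(a)$ is surjective on $\mathrm{GL}_2(\overline{\mathbb F}_q)$, so choose $a$ with $\sigma^n(a)=ah^{-1}$. Then $g=a\sigma(a)^{-1}$ is fixed by $\sigma^n$, and $\mathcal N(g)=aha^{-1}$.

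Moreover, $\det\mathcal N(g)$ is the field norm of $\det g$. It is a square in $\mathbb F_r$ exactly when $\det g$ is a square in $\mathbb F_q$. Therefore
$$
\exp X=\begin{cases}
n\cdot\exp\mathrm{PSL}_2(r)&\text{if }Y=\mathrm{PSL}_2(q),\\
n\cdot\exp\big(\mathrm{PGL}_2(r)\setminus\mathrm{PSL}_2(r)\big)&\text{otherwise.}
\end{cases}
$$

The exponent of $\mathrm{PSL}_2(r)$ is divisible by $6$. For $r\ge4$ it exceeds $6$, by Burnside's theorem. In the second case $r$ is odd, and $\mathrm{PGL}_2(r)\setminus\mathrm{PSL}_2(r)$ contains elements of orders $r-1$ and $r+1$. Its exponent is thus divisible by $(r^2-1)/2$, which is a multiple of $4$ and exceeds $4$ for $r\ge5$. Since $n\ge2$ or $r\ge4$, the number $\exp X$ is bad in both cases.

Finally, let $n\ge2$ be arbitrary. Taking $r=2$ in the first case gives $n\exp(\mathrm{Sym}_3)=6n$. Taking $r=3$ in the second gives $n\exp(\mathrm{Sym}_4\setminus\mathrm{Alt}_4)=4n$. ∎

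*Proof of Proposition 2.* Let $X$ be a coset of $S$ and put $e=\exp X$. We must show that $e$ is bad. If $\alpha\in X$ normalizes $L\le S$, then
$$s\,\alpha(s)\cdots\alpha^{e-1}(s)=(s\alpha)^e\alpha^{-e}=1\qquad(s\in L).\tag{$*$}$$
This shows that $e$ is bad in each of two situations.

**(A)** *$T=L/Z(L)$ is a nonabelian simple group whose cosets are already known to have bad exponent.* By $(*)$, the word $x^e$ is constant on a coset of $T$. So $e$ has a bad divisor.

**(B)** *$L\cong\mathrm{SL}_2(3)$.* Every automorphism of $L$ is induced by an element of $\mathrm{GL}_2(3)$. By $(*)$, the word $x^e$ is constant on $\mathrm{SL}_2(3)$ or on its complement in $\mathrm{GL}_2(3)$. In the first case $12\mid e$. The complement contains the two involutions $\pm\operatorname{diag}(1,-1)$ and an element of order $8$. So in the second case $e$ is even, the constant is $1$, and $8\mid e$.

We now apply the classification. By Lemma 3, we may assume that $S$ is not isomorphic to any $\mathrm{PSL}_2(q)$.

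**Alternating groups.** Here the degree is at least $7$, so we can take $\alpha\in\{1,(1\,2)\}$. Apply (A) to $\mathrm{Alt}_5\cong\mathrm{PSL}_2(5)$.

**Sporadic groups and the Tits group.** Their orders are divisible by $30$, which settles $X=S$. Thirteen of them have outer automorphisms. In each of these cases $|\operatorname{Out}(S)|=2$, and the Atlas [3] lists an element of order $12$ or $24$ outside $S$.

**Groups of Lie type.** Regard $G_2(2)'$ as $\mathrm{PSU}_3(3)$. Then $S=\mathbf G^F/Z(\mathbf G)^F$, where $\mathbf G$ is a simply connected simple algebraic group of rank at least $2$ and $F$ is a Steinberg endomorphism. Every automorphism of $S$ is a product of inner, diagonal, field and graph automorphisms [6, Theorem 2.5.1].

Suppose first that $\mathbf G$ has type $B_2$ or $F_4$ in characteristic $2$, or type $G_2$ in characteristic $3$. Then $F$ is a power of the special isogeny $\tau$, and $\operatorname{Aut}(S)=S\langle\tau\rangle$. Choose $\alpha\in\langle\tau\rangle$. It centralizes $L=\mathbf G^\tau$, so $\exp L$ divides $e$ by $(*)$. The group $L$ is ${}^2B_2(2)$, ${}^2F_4(2)$ or ${}^2G_2(3)$, with exponent divisible by $20$, $30$ or $42$, respectively. These numbers are bad.

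In all other cases, $F$ is the $q$-power Frobenius map composed with a possibly trivial graph automorphism. Choose $\alpha\in X$ to be a product of diagonal, field and graph automorphisms. Both $F$ and the natural extension of $\alpha$ to $\mathbf G$ permute the root subgroups $U_\beta$ according to symmetries of the Dynkin diagram. These symmetries fix the highest root $\theta$. Hence $\alpha$ normalizes the image $L$ in $S$ of
$$\langle U_\theta,U_{-\theta}\rangle^F\cong\mathrm{SL}_2(q).$$

* If $q\ge4$, apply (A).

* If $q=3$, note that some root $\beta$ satisfies $\langle\beta,\theta^\vee\rangle=1$, because the rank is at least $2$. So the central involution $\theta^\vee(-1)$ of $\mathrm{SL}_2(3)$ is not central in $\mathbf G$. Thus $L\cong\mathrm{SL}_2(3)$, and (B) applies.

* If $q=2$ and the type is not $A_n$, we may also exclude type $C_n$, since $C_n(2)\cong B_n(2)$. There is then a unique simple root $\beta$ not orthogonal to $\theta$. It is long and is fixed by all diagram symmetries. Apply (A) to the $\alpha$-invariant subgroup
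$$\langle U_{\pm\theta},U_{\pm\beta}\rangle^F\cong\mathrm{SL}_3(2)\cong\mathrm{PSL}_2(7).$$

* There remain $\mathrm{SL}_n(2)$ and $\mathrm{PSU}_n(2)$ with $n\ge4$. In the linear case, take $\alpha$ to be the identity or inverse transpose, and apply (A) to the upper left block $\mathrm{SL}_3(2)$. In the unitary case, use an orthonormal basis and take $\alpha$ to be a product of a diagonal and a field automorphism. Apply (A) to the upper left block $\mathrm{SU}_4(2)\cong\mathrm{PSp}_4(3)$, which was covered by the case $q=3$. ∎

## 4. Short coset laws

In the next lemma we write $a_s$ for $a(s)$.

**Lemma 4.** *Let $a,b,c,d\in\operatorname{Aut}(S)$.*

1. *If $a_sb_s=c_sd_s$ for all $s\in S$, then $a=c$ and $b=d$.*
2. *If $a_sb_s^{-1}=c_sd_s^{-1}$ for all $s\in S$, then $a=b$ or $b=d$.*
3. *Neither $s\mapsto a_sb_s$ nor $s\mapsto a_sb_sc_s$ is an endomorphism of $S$.*

*Proof.* (1) Put $f(s)=c_s^{-1}a_s=d_sb_s^{-1}$. Then $f(st)=c_t^{-1}f(s)a_t$ and $f(rs)=d_rf(s)b_r^{-1}$. Computing $f(rst)$ in two ways gives
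$$c_t^{-1}d_r\,f(s)\,b_r^{-1}a_t=d_rc_t^{-1}\,f(s)\,a_tb_r^{-1}.$$
So $f(s)^{-1}(c_td_r^{-1}c_t^{-1}d_r)f(s)$ does not depend on $s$. As $f(1)=1$, every $f(s)$ centralizes every commutator in $S$. Hence $f(s)=1$ for all $s$.

(2) Put $f(s)=a_sb_s^{-1}=c_sd_s^{-1}$ and $g(r)=c_r^{-1}a_r$. We have
$$a_rf(s)b_r^{-1}=f(rs)=c_rf(s)d_r^{-1}.$$
So $f(s)^{-1}g(r)f(s)$ does not depend on $s$, and every $f(s)$ centralizes every $g(r)$. The elements $g(r)$ generate a normal subgroup of $S$, since $c_t^{-1}g(r)c_t=g(rt)g(t)^{-1}$. If this subgroup is $S$, then $f=1$ and $a=b$. If it is trivial, then $a=c$, and so $b=d$.

(3) If $s\mapsto a_sb_s$ is a homomorphism, then $a_tb_s=b_sa_t$ for all $s,t$. This is impossible, as $S$ is nonabelian.

If $s\mapsto a_sb_sc_s$ is a homomorphism, then $a_tb_sb_tc_s=b_sc_sa_tb_t$. Equivalently,
$$\big(a_t\,b_s\,a_t^{-1}\big)\cdot\big((a_tb_t)\,c_s\,(a_tb_t)^{-1}\big)=b_s\cdot c_s.$$
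For fixed $t$, this is an identity in $s$ of the form in (1). So $a_tb_sa_t^{-1}=b_s$ for all $s,t$, the same contradiction. ∎

**Lemma 5.** *Let $1\le m\le4$, $\epsilon_j=\pm1$ and $u_j\in\operatorname{Aut}(S)$. Suppose that*
$$x^{\epsilon_1}u_1\cdots x^{\epsilon_m}u_m=1$$
*for all $x$ in a coset of $S$. Then $m$ is even. Moreover, either $m=4$ and all signs are equal, or $u_j=1$ for some $j$ with $\epsilon_j\ne\epsilon_{j+1}$ (indices modulo $m$).*

*Proof.* Leave aside the case of four equal signs. After rotating the word and possibly replacing $x$ by $x^{-1}$, the sign pattern is one of
$$(+),\quad(++),\quad(+++),\quad(++-),\quad(+++-),\quad(+-),\quad(++--),\quad(+-+-).$$
Write the coset as $S\alpha$, substitute $x=s\alpha$, and move the constants to the right. This gives
$$p_1(s)^{\epsilon_1}\cdots p_m(s)^{\epsilon_m}=1\qquad(s\in S),$$
where $p_j\in\operatorname{Aut}(S)$ is the product of the constants preceding the $j$-th occurrence of $s^{\pm1}$. If $j<m$ and $\epsilon_j\ne\epsilon_{j+1}$, then $p_j^{-1}p_{j+1}$ is $u_j$ or $\alpha u_j\alpha^{-1}$.

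The first pattern is clearly impossible, and Lemma 4(3) excludes the next four. The pattern $(+-)$ gives $p_1=p_2$. The pattern $(++--)$ gives $p_2=p_3$, by Lemma 4(1). The pattern $(+-+-)$ gives $p_1=p_2$ or $p_2=p_3$, by Lemma 4(2). In each case the corresponding $u_j$ is $1$. ∎

**Proposition 6.** *No nonempty reduced word of length at most $8$, other than $x^{\pm8}$, is a coset law of $S$.*

*Proof.* Let $w$ be a shortest counterexample. It is cyclically reduced, and by Proposition 2 it involves at least two variables.

Suppose that some variable $x$ occurs at most three times. Fix values of the other variables in their cosets and apply Lemma 5. It shows that, up to rotation, $w=xux^{-1}v$, where $u$ and $v$ are nonempty words in the other variables, and that one of $u,v$ takes the value $1$. Then both do. The fixed values were arbitrary, so $u$ is a shorter coset law, a contradiction.

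Thus $w$ has length $8$ and involves two variables $x,y$, each four times. Up to rotation,
$$w=x^{\epsilon_1}y^{k_1}\cdots x^{\epsilon_4}y^{k_4},\qquad\sum_j|k_j|=4.$$

*In a cyclically reduced coset law of this form, neither variable occurs with both signs.* By symmetry it suffices to consider $x$. If $x$ occurs with both signs, Lemma 5 shows that each $y$ in the relevant coset satisfies $y^{k_j}=1$ for some $k_j\ne0$. In a partition of $4$, every part divides the largest. So $y^k$ is a coset law for $k=\max_j|k_j|\le4$, contrary to Proposition 2.

After inverting variables if necessary, we therefore have $w=xy^{k_1}\cdots xy^{k_4}$ with all $k_j\ge0$. Let $z\leq3$ be the number of $k_j$ equal to $0$. If $z=3$, then $w$ is conjugate to $x^4y^4$. Fixing $y$ makes $x^4$ a coset law, which is impossible. Otherwise substitute $x\mapsto xy^{-1}$ to obtain the cyclically reduced coset law
$$xy^{k_1-1}\cdots xy^{k_4-1},$$
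of length $4+2z$. If $z\le1$, it is shorter than $w$. If $z=2$, then $y$ occurs in it four times and with both signs, which we have just excluded. ∎

## 5. Proof of the theorem

**Part (1).** The words $x^e$ and $x^{-e}$ have the same fiber sizes, so assume $e>0$.

Suppose that $e$ is not bad. Consider a lift of $x^e$ that starts on a cycle of length $c$, and write $e=ac+b$ with $0\le b<c$. The lift is
$$z_b\cdots z_1\,(z_c\cdots z_1)^a,$$
where the $z_i$ are distinct variables.

If $b>0$, replace $z_b$ by $sz_b$ and $z_{b+1}$ by $z_{b+1}s^{-1}$, where $1\ne s\in S$. The variables stay in their cosets and the value is multiplied by $s$. So the lift is not a coset law.

If $b=0$ and the lift is a coset law, then fixing $z_2,\dots,z_c$ shows that $x^a$ is a coset law. By Proposition 2, $a$ is bad. Hence so is $e=ac$, a contradiction. Lemma 1 now shows that $x^e$ is multiplicity-bounding.

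Suppose instead that $e$ is bad. Lemma 3 gives a simple group $S$ and a coset $S\alpha$ of exponent $e$. Put
$$G_n=S^n\langle(\alpha,\dots,\alpha)\rangle\le\operatorname{Aut}(S)^n.$$
Every element of $S^n(\alpha,\dots,\alpha)$ satisfies $x^e=1$, so $P_{x^e}(G_n)\ge1/|\operatorname{Out}(S)|$ for all $n$. But $S$ has multiplicity $n$ in $G_n$. Thus $x^e$ is not multiplicity-bounding.

**Part (2).** By Lemma 1, it suffices to show that no variation of $\gamma_n$ is a coset law. This is clear for $n=1$. A variation of $\gamma_{n+1}$ has the form $zv(z')^{-1}(v')^{-1}$, where $v,v'$ are variations of $\gamma_n$ that do not involve the variables $z,z'$. Suppose that it is a coset law. Then $z=z'$, since otherwise varying $z$ changes the value. So $zvz^{-1}$ is independent of $z$ as $z$ ranges over its coset. Every value of $v$ on the given cosets therefore centralizes $S$ and equals $1$. This makes $v$ a coset law, contrary to the induction hypothesis.

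**Part (3).** Every lift of such a word is again nonempty and reduced, has length at most $8$, and is not of the form $z^{\pm8}$ for a variable $z$. Apply Proposition 6 and Lemma 1. ∎
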